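\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,float}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\newcommand\bc{\mathbb C}
\newcommand\bz{\mathbb Z}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cE{\mathcal E}
\newcommand\bp{\mathbf p}
\newcommand\bv{\mathbf v}
\newcommand\bk{\mathbf k}
\newcommand\bN{\mathbf N}
\newcommand\bM{\mathbf M}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\rise}{rise}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The spectrum of the quantum Szeg\H{o} Hamiltonian]{A lattice path formula for the spectrum of the quantum Szeg\H{o} Hamiltonian}
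\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Szeg\H{o} Hamiltonian is the quartic operator on bosonic Fock space obtained by quantizing the cubic Szeg\H{o} equation. Evnin and Piensuk found numerically that its eigenvalues are integers. We prove this and determine all eigenvalues with their multiplicities. The eigenvectors with $N$ particles and momentum $M$ are indexed by the lattice paths with $N$ up--steps and comajor index $M$. We also quantize the two classical hierarchies of conservation laws. The resulting operators commute, and their joint spectrum is simple, integral and given by the positions of the peaks and valleys of the paths. Among the corollaries are a quantum version of the invariant manifolds of rational functions and a description of the ground states by Jack polynomials.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the operator
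\begin{equation}\label{H}
H=\frac12\sum_{\substack{n,m,k,l\ge0\\ n+m=k+l}}x_nx_m\partial_k\partial_l,\qquad \partial_k=\frac{\partial}{\partial x_k},
\end{equation}
on the bosonic Fock space $\cF=\bc[x_0,x_1,\dots]$. It is known as the quantum Szeg\H{o} Hamiltonian, or the G\'erard--Grellier Hamiltonian, because it is the canonical quantization of the cubic Szeg\H{o} equation \cite{GG10}. The classical equation is a basic model of a nonlinear wave equation without dispersion. It has a Lax pair built from Hankel operators \cite{GG10} and action--angle variables \cite{GG12}, and it nevertheless transfers energy to arbitrarily high frequencies \cite{GG17}.

The operator $H$ preserves the finite--dimensional space $\cF_{N,M}$ spanned by the monomials $x_{n_1}\cdots x_{n_N}$ with $n_1+\dots+n_N=M$. Evnin and Piensuk diagonalized these blocks numerically and saw that all eigenvalues are integers \cite{EP19}. This is not expected of an interacting system, even an integrable one. A second quartic operator
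\begin{equation}\label{Hmin}
H_{\min}=\sum_{n+m=k+l}\min(n,m,k,l)\,x_nx_m\partial_k\partial_l+\sum_{k}k^2x_k\partial_k
\end{equation}
which commutes with $H$ was found in \cite{CDEHP22}. The closest earlier work is that of De Clerck and Evnin \cite{DE25}. They prove that $[H,H_{\min}]=0$, bound both operators, construct eigenvectors in the two highest eigenspaces of $H_{\min}$, and find ladder operators, a quantum Lax pair and further conservation laws. The integrality of the spectra is reported there as an empirical fact, and the quantization of the two classical hierarchies of conservation laws is raised as a question. We know of no proof of the integrality and of no formula for the full spectrum. The aim of the present paper is to supply both and to quantize the two hierarchies.

Lattice paths and the comajor index also appear in the representation theory of the current algebra $\mathfrak{sl}_2[t]$. Biswal and Kus \cite{BK} showed that the successive quotients in certain excellent filtrations are indexed by lattice paths, the degree of a quotient being the comajor index of the path. They match a recursion for modules with a decomposition of paths according to their first steps. A shift of the grading is matched with a piecewise reflection, which creates peaks at the positions of the valleys \cite[Section 5.3]{BK}. We use none of their theorems, but the bijection with which we count paths in Proposition~\ref{flip} is modeled on this decomposition and reflection.

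Let $P=\pi_1\cdots\pi_s$ be a word in the letters $1$ (up--step) and $0$ (down--step) with $\pi_1=1$, and set
$$\comaj(P)=\sum_{\pi_i\pi_{i+1}=10}(s-i),\qquad \rise(P)=\sum_{\pi_i\pi_{i+1}=11}(s-i).$$
We prove (see Theorem~\ref{thm1}) that
$$\Tr\big(t^{H}\mid\cF_{N,M}\big)=\sum_P t^{\rise(P)},$$
where $P$ ranges over the paths with $N$ up--steps and $\comaj(P)=M$. We then construct operators $G_n$ and $K_n$, $n\ge1$, whose eigenvalues are the power sums of the positions of the valleys and of the peaks respectively (see Theorem~\ref{thm2}). One of them is $K_2=H_{\min}$. The two theorems have the following consequences.
\begin{itemize}
\item[(i)] The quantum evolution is $2\pi$--periodic, and the $N$--particle partition function is an explicit rational function (see Corollary~\ref{cortrace}).
\item[(ii)] The coherent states attached to rational functions with at most $r$ poles span the same space as the eigenvectors whose path has at most $r$ peaks (see Corollary~\ref{corpoles}).
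\item[(iii)] The ground states are products of the discriminant with Jack polynomials (see Corollary~\ref{corjack}).
\item[(iv)] The operators $K_n$ remain conserved for the quantizations of the deformed Szeg\H{o} equations of \cite{BE22,Xu14} (see Corollary~\ref{cordef}).
\end{itemize}

Three further ideas are borrowed. Restricting symmetric polynomials to diagonals is the method of Feigin and Stoyanovsky \cite{FS94}. Diagonalizing operators which are both triangular and self--adjoint is familiar from Jack and Macdonald polynomials \cite[Chapter VI]{Mac95}. A commuting family whose generating series is the corner entry of the resolvent of a Lax operator, with eigenvalues in product form, occurs in the work of Nazarov and Sklyanin on the quantum Benjamin--Ono equation \cite{NS13}.

Section 2 introduces the operators and Section 3 the lattice paths. In Section 4 we state the two theorems and derive the corollaries. The theorems are proved in Sections 5 and 6.

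\section{Fock space and conservation laws}
We fix the notation and define the operators to be diagonalized.

\subsection{}\label{fock}
Let $\bz_+$ be the set of non--negative integers. Finite sequences in $\bz_+$ are padded with zeros when necessary and are compared lexicographically. We give $\cF$ the Hermitian product, antilinear in the first argument, for which $\langle1,1\rangle=1$ and $\partial_n$ is adjoint to $x_n$. The operators $\bN=\sum_n x_n\partial_n$ and $\bM=\sum_n nx_n\partial_n$ act on $\cF_{N,M}$ by $N$ and $M$. Set $\cF_N=\bigoplus_M\cF_{N,M}$.

The algebra map $S:\cF\to\cF$, $x_n\mapsto x_{n+1}$, is an isometry onto $\ker\partial_0$. For $N\geq1$ we have a short exact sequence
\begin{equation}\label{ses}
0\longrightarrow\cF_{N,M-N}\xrightarrow{\ S\ }\cF_{N,M}\xrightarrow{\ \partial_0\ }\cF_{N-1,M}\longrightarrow0 .
\end{equation}
Given an operator $A$ on $\cF$ and $s\in\bz_+$, let $A^{(s)}$ be the same operator with all indices raised by $s$. That is, $A^{(s)}(h\cdot S^sf)=h\cdot S^sAf$ for $h\in\bc[x_0,\dots,x_{s-1}]$ and $f\in\cF$.

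\subsection{}\label{lax}
Let $z_0$ be an auxiliary variable. The Lax operator acts on $\cF[z_0]$ by
$$L(z_0^lf)=\sum_{n\ge0}z_0^n\,L_{nl}f,\qquad L_{nl}=n\delta_{n,l}+\sum_{k\ge0}x_{l+k}\partial_{n+k}.$$
It preserves $\bN$ and $\bM+z_0\partial/\partial z_0$. Since $L_{nl}$ is adjoint to $L_{ln}$, the operators
$$I_nf=(L^nf)\big|_{z_0=0},\qquad f\in\cF,\ n\in\bz_+,$$
are self--adjoint on each $\cF_{N,M}$. For $n\ge1$ define $Q_n$, $G_n$ and $K_n$ by
\begin{equation}\label{hier}
I(u)=\sum_{n\ge0}I_nu^n=\exp\Big(\sum_{n\ge1}Q_n\frac{u^n}{n}\Big),\qquad G_n=\sum_{s\ge0}Q_n^{(s)},\qquad K_n=G_n^{(1)} .
\end{equation}
As $Q_n1=0$, only finitely many $Q_n^{(s)}$ are non--zero on a given vector.

\begin{lem}
We have $Q_1=\bN$, $\ Q_2=2H+2\bM+\bN$, $\ K_1=\bM$ and $K_2=H_{\min}$.
\end{lem}
\begin{proof}
Clearly $Q_1=L_{00}=\bN$. Next,
$$I_2=\sum_{n\ge0}L_{0n}L_{n0}=\sum_{n,k\ge0}x_{n+k}\partial_{n+k}+\sum_{n,k,l\ge0}x_{n+k}x_l\partial_k\partial_{n+l}.$$
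The first sum on the right is $\bM+\bN$. The second consists of the terms $x_ix_l\partial_k\partial_j$ of $2H$ with $i\ge k$. The exchange $(i,k)\leftrightarrow(l,j)$ shows that the terms with $i\le k$ have the same sum, and the terms with $i=k$ add up to $\bN(\bN-1)$. So the second sum is $H+\frac12\bN(\bN-1)$, and $Q_2=2I_2-I_1^2$ is as stated. The last two formulas follow by summing $Q_1^{(s)}$ and $Q_2^{(s)}$ over $s\ge1$, since $\sum_{s=1}^k(2(k-s)+1)=k^2$.
\end{proof}

\begin{rem}
The classical Lax matrix of a sequence $(\alpha_n)$ is $\mathcal L_{nl}=\sum_k\alpha_{n+k}\bar\alpha_{l+k}$, and the two classical hierarchies are $(\mathcal L^n)_{00}$ and $\Tr\mathcal L^n$; see \cite[Section 3]{DE25}. Deleting row and column $0$ of $\mathcal L$ gives the Lax matrix $\mathcal L^{(1)}$ of the shifted sequence. For finitely supported $(\alpha_n)$, Cramer's rule therefore gives
$$\log\big((1-u\mathcal L)^{-1}\big)_{00}=\sum_{n\geq1}\big(\Tr\mathcal L^n-\Tr(\mathcal L^{(1)})^n\big)\frac{u^n}{n}.$$
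Hence, under $\partial_k\mapsto\alpha_k$, $x_k\mapsto\bar\alpha_k$, the terms of top degree $2n$ in $I_n$ and $G_n$ become $(\mathcal L^n)_{00}$ and $\Tr\mathcal L^n$. In this sense \eqref{hier} quantizes both hierarchies. The idea of adding a lower order correction to $\mathcal L$ is due to \cite{DE25}, as is the expression of $H_{\min}$ as a sum of shifted copies of $H$.
\end{rem}

\subsection{}\label{model}
Set $x(w)=\sum_nx_nw^n$ and $\partial(w)=\sum_n\partial_nw^n$. The map
$$f\mapsto\hat f(z_1,\dots,z_N)=\partial(z_1)\cdots\partial(z_N)f$$
sends $x_{n_1}\cdots x_{n_N}$ to $\sum_{\sigma\in S_N}z_{\sigma(1)}^{n_1}\cdots z_{\sigma(N)}^{n_N}$. It identifies $\cF_N$ with the symmetric polynomials in $z=(z_1,\dots,z_N)$, and the Hermitian product with a multiple of the $L^2$--product on the torus $|z_c|=1$. In this model $S$ is multiplication by $z_1\cdots z_N$, the operator $\partial_0$ sets one variable equal to zero, and $\widehat{x_0f}$ is the sum of the values of $\hat f$ over all ways of omitting one of $N+1$ variables. An element $g\in\cF_N[z_0]$ becomes a polynomial $\hat g(z_0;z)$ which is symmetric in $z$.

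\begin{lem}
Let $z^{(c)}$ be obtained from $z$ by replacing $z_c$ with $z_0$. Then
$$\widehat{Lg}(z_0;z)=z_0\frac{\partial\hat g}{\partial z_0}(z_0;z)+\sum_{c=1}^N\frac{z_c\,\hat g(z_c;z)-z_0\,\hat g(z_c;z^{(c)})}{z_c-z_0}.$$
\end{lem}
\begin{proof}
The derivation $x_i\partial_j$ acts as the sum over $c$ of the maps $z_c^m\mapsto\delta_{m,j}z_c^i$. Thus $L-z_0\partial/\partial z_0$ is the sum over $c$ of the maps
\[z_0^lz_c^m\mapsto\sum_{n=0}^mz_0^nz_c^{l+m-n}=z_c^l\,\frac{z_c^{m+1}-z_0^{m+1}}{z_c-z_0}.\qedhere\]
\end{proof}

\section{Combinatorics of lattice paths}
This section describes the set which will index the eigenvectors.

\subsection{}\label{paths}
A \emph{path} is a finite $01$--word which is empty or starts with $1$. We draw $1$ as an up--step and $0$ as a down--step, with no restriction on the height. Every path factors uniquely into \emph{hills},
\begin{equation}\label{hills}
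P=(1^{k_1}0^{\ell_1})\cdots(1^{k_r}0^{\ell_r}),\qquad k_1,\dots,k_r,\ell_1,\dots,\ell_{r-1}\ge1,\quad\ell_r\ge0 .
\end{equation}
The \emph{position} of a point on $P$ is the number of steps to its right. The starting point of the $a$--th hill is called a valley and its top a peak; their positions are denoted by $v_a$ and $p_a$. So $v_a=p_a+k_a$, and the sequences $\bp(P)=(p_1,\dots,p_r)$ and $\bv(P)=(v_1,\dots,v_r)$ identify the paths with the integer solutions of
\begin{equation}\label{interlace}
v_1>p_1>v_2>p_2>\dots>v_r>p_r\ge0,\qquad r\ge0 .
\end{equation}
The statistics from the introduction are
\begin{equation}\label{stats}
\comaj(P)=\sum_ap_a,\qquad\rise(P)=\sum_a\ \sum_{p_a<j<v_a}j=\sum_a\Big(\binom{k_a}2+(k_a-1)p_a\Big).
\end{equation}
Let $\cP_{N,M}$ be the set of paths with $N$ up--steps and comajor index $M$. We order it totally by comparing first $\bp(P)$ and then $\bv(P)$. Finally, set
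$$R_P(u)=\prod_{a=1}^r\frac{1-p_au}{1-v_au}.$$
By \eqref{interlace} no factor cancels, so $R_P$ determines $P$.

\subsection{}\label{flip}
The next map plays the role of the piecewise reflection of \cite{BK}. For a non--empty path \eqref{hills}, we turn each hill into a dip of the same length and put an up--step in front:
$$P^\flat=1\,(0^{\ell_1}1^{k_1})\cdots(0^{\ell_{r-1}}1^{k_{r-1}})(0^{\ell_r+1}1^{k_r-1}).$$
\begin{figure}[H]
\begin{tikzpicture}[scale=0.35]
\draw[step=1,thin,gray!40] (0,0) grid (9,4);
\draw[very thick] (0,0)--(2,2)--(3,1)--(6,4)--(9,1);
\fill (0,0) circle (7pt); \fill (3,1) circle (7pt);
\end{tikzpicture}\hspace{1.5cm}
\begin{tikzpicture}[scale=0.35]
\draw[step=1,thin,gray!40] (0,0) grid (10,4);
\draw[very thick] (0,2)--(1,3)--(2,2)--(4,4)--(8,0)--(10,2);
\fill (1,3) circle (7pt); \fill (4,4) circle (7pt);
\end{tikzpicture}
\caption{$P\in\cP_{5,10}$ and $P^\flat\in\cP_{5,15}$. The marked positions are $9$ and $6$.}
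\end{figure}

\begin{prop}
Let $N\ge1$. The maps $P\mapsto1P$ and $P\mapsto P^\flat$ give a bijection
$$\cP_{N-1,M}\sqcup\cP_{N,M-N}\longrightarrow\cP_{N,M}.$$
Up to trailing zeros we have $\bp(1P)=\bp(P)$ and $\bp(P^\flat)=\bv(P)$. In particular, $|\cP_{N,M}|=\dim\cF_{N,M}$.
\end{prop}
\begin{proof}
The non--empty paths which do not start with $10$ are the words $1P$, and the first letter creates no factor $10$. A word starting with $0$ is uniquely a product of blocks $0^i1^j$ with $i,j\ge1$, except that $j=0$ is allowed in the last block. Hence $P\mapsto P^\flat$ is a bijection from the non--empty paths onto the paths starting with $10$. It preserves the number of up--steps. The factors $10$ of $P^\flat$ are located at the left ends of its $r$ blocks, and these have positions $v_1,\dots,v_r$. Thus $\bp(P^\flat)=\bv(P)$ and $\comaj(P^\flat)=\comaj(P)+N$.

By \eqref{ses}, the numbers $|\cP_{N,M}|$ and $\dim\cF_{N,M}$ satisfy the same recursion. Both vanish for $M<0$ and equal $\delta_{M,0}$ for $N=0$, so they agree.
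\end{proof}

\section{The main results}
We now state the theorems and draw the consequences announced in the introduction.

\subsection{}
Let $X(k,p)\in\cF_{k,p}$ be the coefficient of $w^p$ in $x(w)^k$. To the path \eqref{hills} we attach the vector
$$X_P=X(k_1,p_1)\cdots X(k_r,p_r).$$
For $P\in\cP_{N,M}$, let $\Psi_P$ be the component of $X_P$ orthogonal to all $X_{P'}$ with $P'\in\cP_{N,M}$ and $P'>P$.

\begin{thm}\label{thm1} Let $N,M\in\bz_+$.
\begin{enumerate}
\item The vectors $X_P$, $P\in\cP_{N,M}$, form a basis of $\cF_{N,M}$. Hence the $\Psi_P$ form an orthogonal basis.
\item For all $P\in\cP_{N,M}$ we have
$$I(u)\Psi_P=R_P(u)\Psi_P,\qquad H\Psi_P=\rise(P)\Psi_P .$$
In particular the operators $I_n$ commute and their joint spectrum on $\cF$ is simple.
\item Let $r\ge1$, and let $V_r$ be the span of all products $X(k_1,p_1)\cdots X(k_r,p_r)$ with $k_a,p_a\in\bz_+$, $\sum k_a=N$ and $\sum p_a=M$. Then $V_r$ is spanned by the $\Psi_P$ such that $P\in\cP_{N,M}$ has at most $r$ hills.
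\end{enumerate}
\end{thm}
The proof is given in Section~\ref{sec5}.

\begin{example}
We have $\cP_{3,3}=\{111000>11001>1011\}$. Up to scalars the corresponding eigenvectors are
$$3x_0^2x_3+6x_0x_1x_2+x_1^3,\qquad 2x_0^2x_3-x_0x_1x_2-x_1^3,\qquad x_0^2x_3-2x_0x_1x_2+x_1^3,$$
and $H$ acts on them by $9$, $4$ and $1$.
\end{example}

\subsection{}
By Theorem~\ref{thm1}, $Q_n$ acts on $\Psi_P$ by $\sum_a(v_a^n-p_a^n)$. The second result, proved in Section~\ref{sec6}, separates the valleys from the peaks.

\begin{thm}\label{thm2}
For every path $P$ and all $n\ge1$,
$$G_n\Psi_P=\Big(\sum_av_a^n\Big)\Psi_P,\qquad K_n\Psi_P=\Big(\sum_ap_a^n\Big)\Psi_P .$$
In particular, $H_{\min}$ acts on $\Psi_P$ by $\sum_ap_a^2$.
\end{thm}

\begin{rem}
In the classical theory the eigenvalues of $\mathcal L$ and $\mathcal L^{(1)}$ interlace and serve as action variables \cite{GG12}. The two theorems say that after quantization they run through the strictly interlacing integer sequences \eqref{interlace}, each of which occurs once. We have not compared our operators term by term with the higher conservation laws of \cite{DE25}. Any operator on $\cF$ which commutes with all $I_n$ is diagonal in the basis $\Psi_P$.
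\end{rem}

\subsection{}\label{cortrace}
The first corollary contains the observation of \cite{EP19}.
\begin{cor}
The operators $H$, $H_{\min}$, $I_n$, $G_n$ and $K_n$ commute with each other and have integer spectra. In particular $e^{2\pi iH}=1$. For $N\ge1$,
$$\Tr\big(q^{\bM}t^H\mid\cF_N\big)=\sum_{r\ge1}\ \sum_{\substack{k_1+\dots+k_r=N\\ k_a\ge1}}t^{\sum_a\binom{k_a}2}\ \frac{\prod_{a=1}^{r-1}y_a^{k_{a+1}+1}}{\prod_{a=1}^r(1-y_a)},\qquad y_a=q^at^{k_1+\dots+k_a-a}.$$
\end{cor}
\begin{proof}
The first statement follows from the two theorems, since $R_P(u)\in\bz[[u]]$. By \eqref{stats}, the path \eqref{hills} contributes $t^{\sum_a\binom{k_a}2}y_r^{\ell_r}\prod_{a<r}y_a^{\ell_a+k_{a+1}}$ to the trace. Summing over the $\ell_a$ gives the formula.
\end{proof}

\subsection{}\label{corpoles}
The sequences
\begin{equation}\label{poles}
\alpha_n=c_1w_1^n+\dots+c_rw_r^n,\qquad c_a\in\bc,\ |w_a|<1,
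\end{equation}
are the Taylor coefficients of rational functions with at most $r$ poles. They are dense in finite--dimensional invariant manifolds of the classical flow \cite{GG10}. A relation between these manifolds and the highest eigenspaces of $H_{\min}$ is discussed in \cite{DE25}. The following holds for all $r$.

\begin{cor}
The components in $\cF_{N,M}$ of the coherent states $\exp(\sum_n\alpha_nx_n)$, with $(\alpha_n)$ as in \eqref{poles}, span the same space as the $\Psi_P$ such that $P\in\cP_{N,M}$ has at most $r$ peaks.
\end{cor}
\begin{proof}
The coherent state is $\exp(\sum_ac_ax(w_a))$. Its component in $\cF_{N,M}$ is a polynomial in the $c_a$ and $w_a$ whose coefficients are the products $\prod_aX(k_a,p_a)/k_a!$. So its values span $V_r$, and Theorem~\ref{thm1}(3) applies.
\end{proof}

\subsection{}\label{corjack}
By \eqref{stats}, $\rise(P)=0$ if and only if $P$ has no factor $11$. Such paths with $N$ up--steps correspond to the partitions $\lambda$ with at most $N$ parts, by $\lambda_a=p_a-2(N-a)$. Set $\Delta=\prod_{a<b}(z_a-z_b)$.

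\begin{cor}
Let $N\geq2$, and let $P$ and $\lambda$ be as above. Then $\hat\Psi_P$ is a scalar multiple of $\Delta^2$ times the Jack polynomial in $z_1,\dots,z_N$ with index $\lambda$ and parameter $\alpha=1/2$.
\end{cor}
\begin{proof}
The path has $N$ hills, so $\Psi_P\perp V_{N-1}$. This means that $\hat\Psi_P$ vanishes when two variables coincide, and therefore $\hat\Psi_P=\Delta^2J_P$ with $J_P$ symmetric. The lexicographically largest monomial of $\hat\Psi_P$ is then $z^{\bp(P')}$ for a path $P'$ without a factor $11$. For any such path $P'$, the coefficient of $z^{\bp(P')}$ in $\hat\Psi_P$ is $\langle X_{P'},\Psi_P\rangle$. This is zero for $P'>P$ and non--zero for $P'=P$. Hence the largest monomial of $J_P$ is $z^\lambda$. Moreover, the $J_P$ are pairwise orthogonal for the weight $|\Delta|^4$ on the torus. These two properties determine the $J_P$ up to scalars, and the Jack polynomials with $\alpha=1/2$ have both \cite[Section VI.10]{Mac95}.
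\end{proof}

\subsection{}\label{cordef}
Xu \cite{Xu14} and Biasi and Evnin \cite{BE22} found deformations of the Szeg\H{o} equation which retain one Lax pair. The corresponding quantum Hamiltonians retain one hierarchy.
\begin{cor}
For all $\beta,\gamma\in\bc$ the operator $H+\beta H^{(1)}+\gamma x_0\partial_0$ commutes with every $K_n$.
\end{cor}
\begin{proof}
By Corollary~\ref{cortrace}, $H$ commutes with $K_n$ and $G_n$. So $H^{(1)}$ commutes with $G_n^{(1)}=K_n$, and so do $x_0$ and $\partial_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}
The case $N=0$ is trivial, so we fix $N\ge1$ and $M\ge0$. We show that $I(u)$ is triangular with respect to a suitable notion of leading term, and that the leading terms are paths.

\subsection{}\label{restr}
Let $r\ge1$, and let $e_1,\dots,e_r$ be the standard basis of $\bz^r$. For $\bk\in\bz_+^r$ with sum $N$, let $w[\bk]$ be the $N$--tuple in which the variable $w_a$ is repeated $k_a$ times. For $f\in\cF_N$, $g\in\cF_N[z_0]$ and $1\le b\le r$ define polynomials in $w_1,\dots,w_r$ by
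$$f_\bk=\hat f(w[\bk]),\qquad g_{b,\bk}=\hat g(w_b;w[\bk]).$$

\begin{lem}
Omitting the terms with $k_a=0$, we have
\begin{align}
(Lg)_{b,\bk}&=\Big(k_b+w_b\frac{\partial}{\partial w_b}\Big)g_{b,\bk}+\sum_{a\ne b}k_a\,\frac{w_a\,g_{a,\bk}-w_b\,g_{a,\bk-e_a+e_b}}{w_a-w_b},\label{Lblock}\\
\big((Lg)|_{z_0=0}\big)_\bk&=\sum_ak_a\,g_{a,\bk}.\label{Lzero}
\end{align}
\end{lem}
\begin{proof}
Put $z=w[\bk]$ in Lemma~\ref{model}. Setting $z_0=0$ gives \eqref{Lzero}. Now let $z_0\to w_b$. Each of the $k_a$ indices $c$ with $z_c=w_a$, $a\ne b$, contributes the fraction in \eqref{Lblock}. For each of the $k_b$ indices with $z_c=w_b$, the difference quotient tends to $\hat g+z_c\,\partial\hat g/\partial z_c$. By the chain rule, these terms and $z_0\,\partial\hat g/\partial z_0$ add up to the first term of \eqref{Lblock}.
\end{proof}

\subsection{}\label{triang}
A \emph{pair of length $r$} is an element $\kappa=(\bp,\bv)$ of $\bz_+^r\times\bz_+^r$ such that $\bp$ has sum $M$, and $\bk=\bv-\bp$ has non--negative entries and sum $N$. For $f\in\cF_{N,M}$ let $[f]_\kappa$ be the coefficient of $w^\bp$ in $f_\bk$. Since $\partial_n$ is adjoint to $x_n$,
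\begin{equation}\label{pairing}
[f]_\kappa=\big\langle X(k_1,p_1)\cdots X(k_r,p_r),f\big\rangle .
\end{equation}
For two pairs of the same length, we write $(\bp',\bv')\succ(\bp,\bv)$ if they are different and both $\bp'\ge\bp$ and $\bv'\ge\bv$. This is a partial order.

\begin{prop}
Let $f\in\cF_{N,M}$, and let $\kappa=(\bp,\bv)$ be a pair of length $r$ such that $[f]_{\kappa'}=0$ for all $\kappa'\succ\kappa$. Then
$$[I(u)f]_\kappa=[f]_\kappa\prod_{a=1}^r\frac{1-p_au}{1-v_au}.$$
\end{prop}
\begin{proof}
Let $g\in\cF_N[z_0]$ be such that $\hat g$ is homogeneous of degree $M$, and let $[g]^b_{\bp,\bv}$ be the coefficient of $w^\bp$ in $g_{b,\bv-\bp}$. We take the coefficient of $w^\bp$ in \eqref{Lblock}. The first term gives $v_b[g]^b_{\bp,\bv}$. For $a<b$ we expand $1/(w_a-w_b)$ in powers of $w_b/w_a$. With $\varepsilon=e_a-e_b$, the $a$--th summand gives
$$k_a\Big(\sum_{j\ge0}[g]^a_{\bp+j\varepsilon,\,\bv+j\varepsilon}-\sum_{j\ge1}[g]^a_{\bp+j\varepsilon,\,\bv+(j-1)\varepsilon}\Big).$$
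For $a>b$ we expand in powers of $w_a/w_b$. With $\varepsilon=e_b-e_a$, the $a$--th summand gives
$$k_a\Big(\sum_{j\ge0}[g]^a_{\bp+j\varepsilon,\,\bv+(j+1)\varepsilon}-\sum_{j\ge1}[g]^a_{\bp+j\varepsilon,\,\bv+j\varepsilon}\Big).$$
Terms with a negative exponent are zero. In both cases $\varepsilon$ is lexicographically positive. So every pair which occurs is $\succ\kappa$, except for the term $j=0$ when $a<b$. Thus, for every pair $\kappa$,
\begin{equation}\label{Ltri}
[Lg]^b_\kappa=v_b[g]^b_\kappa+\sum_{a<b}k_a[g]^a_\kappa+\big(\text{a linear combination of the }[g]^a_{\kappa'}\text{ with }\kappa'\succ\kappa\big).
\end{equation}

Now let $f$ and $\kappa$ be as in the proposition. As $f$ does not involve $z_0$, we have $[f]^b_{\kappa'}=[f]_{\kappa'}$ for all $b$ and $\kappa'$. By \eqref{Ltri} and induction on $n$, we get $[L^nf]^b_{\kappa'}=0$ for all $\kappa'\succ\kappa$. Put
$$\phi_b=\sum_{n\ge0}[L^nf]^b_\kappa\,u^n,\qquad Y_b=[f]_\kappa+u\sum_{a\le b}k_a\phi_a .$$
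Then \eqref{Ltri} says that $(1-v_bu)\phi_b=Y_{b-1}$, and therefore
$$Y_b=Y_{b-1}\Big(1+\frac{k_bu}{1-v_bu}\Big)=Y_{b-1}\,\frac{1-p_bu}{1-v_bu}.$$
Finally $Y_0=[f]_\kappa$, and $Y_r=[I(u)f]_\kappa$ by \eqref{Lzero}.
\end{proof}

\subsection{}\label{twoblock}
The inequalities \eqref{interlace} will come from the next lemma.

\begin{lem}
Let $n,p,p'\in\bz_+$, and let $\Phi$ be a homogeneous symmetric polynomial of degree $p+p'$ in $n$ variables. For $0\le j\le n$, let $\Phi_j(w,w')$ be its value when $n-j$ variables equal $w$ and $j$ variables equal $w'$. Let $C(j)$ be the coefficient of $w^pw'^{p'}$ in $\Phi_j$. Assume that every $\Phi_j$ has degree at most $p$ in $w$ and that $C\ne0$, and let $k'$ be minimal with $C(k')\ne0$. Then either $p>p'+k'$ or $p=p'=k'=0$.
\end{lem}
\begin{proof}
Since $\Phi_j(w,w')=\Phi_{n-j}(w',w)$, every $\Phi_j$ also has degree at most $p$ in $w'$. Hence $d=p-p'\ge0$ and $\Phi_j=(ww')^{p'}\Theta_j$, where $\Theta_j$ is a homogeneous polynomial of degree $d$. So $C(j)$ is the coefficient of $y^d$ in
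$$\Theta_j(1+y,1)=(1+y)^{-p'}\Phi_j(1+y,1).$$
The component of degree $i$ of $\Phi(1+y_1,\dots,1+y_n)$ is a linear combination of products of at most $i$ power sums. When $n-j$ of the variables equal $y$ and the others vanish, the $m$--th power sum is $(n-j)y^m$. Therefore the coefficient of $y^i$ in $\Phi_j(1+y,1)$ is a polynomial in $j$ of degree at most $i$. It follows that $C$ agrees on $\{0,\dots,n\}$ with a non--zero polynomial of degree at most $d$.

If $p=0$, then $p'=d=0$, so $C$ is constant and $k'=0$. If $p>0$, then $C(n)=0$ because $\Phi_n$ does not involve $w$. In that case $C$ has the $k'+1$ distinct zeros $0,\dots,k'-1,n$, and hence $d\ge k'+1$.
\end{proof}

\subsection{}\label{leading}
We order the pairs of length $N$ totally by comparing first $\bp$ and then $\bv$. This order refines $\succ$. If $f\in\cF_{N,M}$ is non--zero, then $f_{(1,\dots,1)}=\hat f\neq0$. So there is a largest pair $\kappa$ of length $N$ with $[f]_\kappa\ne0$, which we call the \emph{leading pair} of $f$. A path $P\in\cP_{N,M}$ has at most $N$ hills and defines a pair $\kappa(P)=(\bp(P),\bv(P))$ of length $N$.

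\begin{prop}
The leading pair of any non--zero $f\in\cF_{N,M}$ equals $\kappa(P)$ for some $P\in\cP_{N,M}$.
\end{prop}
\begin{proof}
Let $(\bp,\bv)$ be the leading pair and $\bk=\bv-\bp$. If $k_a=0$, then $f_\bk$ does not involve $w_a$, so $p_a=v_a=0$. Thus $v_a>0$ implies $v_a>p_a$.

Fix $a<N$ and put $n=k_a+k_{a+1}$. For each $c\ne a,a+1$, set $k_c$ of the variables of $\hat f$ equal to $w_c$ and take the coefficient of $w_c^{p_c}$. The result is a homogeneous symmetric polynomial $\Phi$ of degree $p_a+p_{a+1}$ in the remaining $n$ variables. We apply Lemma~\ref{twoblock} with $p=p_a$ and $p'=p_{a+1}$. The degree condition holds because $\bp$ is maximal. We have $C(k_{a+1})=[f]_{\bp,\bv}\ne0$, and $C(j)=0$ for $j<k_{a+1}$ because $\bv$ is maximal for the given $\bp$. So $k'=k_{a+1}$, and the lemma gives $p_a>v_{a+1}$ or $p_a=v_{a+1}=0$.

Hence the indices with $v_a>0$ form an initial segment, and \eqref{interlace} holds on it.
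\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{pf1}
By \eqref{pairing} we have $\langle X_P,f\rangle=[f]_{\kappa(P)}$. Proposition~\ref{leading} thus shows that no non--zero $f\in\cF_{N,M}$ is orthogonal to all $X_P$. So the $X_P$ span $\cF_{N,M}$, and by Proposition~\ref{flip} they form a basis. This proves (1).

Let $U_P$ be the orthogonal complement in $\cF_{N,M}$ of the $X_{P'}$ with $P'>P$, and $U_P^-$ that of the $X_{P'}$ with $P'\ge P$. By Proposition~\ref{leading},
$$U_P=\{f:[f]_\kappa=0\text{ for all }\kappa>\kappa(P)\},\qquad U_P^-=\{f:[f]_\kappa=0\text{ for all }\kappa\ge\kappa(P)\}.$$
Applying Proposition~\ref{triang} to each of these pairs $\kappa$, we see that both spaces are stable under all $I_n$. The orthogonal complement of $U_P^-$ in $U_P$ is the line $\bc\Psi_P$. It is stable as well, because $I_n$ is self--adjoint. Moreover $[\Psi_P]_{\kappa(P)}=\langle\Psi_P,\Psi_P\rangle\ne0$, so $\kappa(P)$ is the leading pair of $\Psi_P$. Proposition~\ref{triang} now gives $I(u)\Psi_P=R_P(u)\Psi_P$. The joint spectrum is simple since $R_P$ determines $P$. By \eqref{stats}, the eigenvalue of $Q_2$ is
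$$\sum_a(v_a^2-p_a^2)=\sum_a\ \sum_{p_a\le j<v_a}(2j+1)=2\rise(P)+2M+N,$$
and Lemma~\ref{lax} gives $H\Psi_P=\rise(P)\Psi_P$. This proves (2).

By \eqref{pairing}, $V_r^\perp$ consists of the $f$ with $[f]_\kappa=0$ for all pairs $\kappa$ of length $r$. It is stable under all $I_n$ by Proposition~\ref{triang}, so it is spanned by the $\Psi_P$ which it contains. If $P$ has at most $r$ hills, then $X_P\in V_r$ and hence $\Psi_P\notin V_r^\perp$. Conversely, let $\Psi_P\notin V_r^\perp$, and choose a pair $\kappa$ of length $r$ which is maximal for $\succ$ subject to $[\Psi_P]_\kappa\ne0$. Proposition~\ref{triang} shows that $R_P$ has at most $r$ poles, so $P$ has at most $r$ hills. This proves (3).\hfill\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec6}
We lift the identities $\bp(1P)=\bp(P)$ and $\bp(P^\flat)=\bv(P)$ of Proposition~\ref{flip} to the sequence \eqref{ses}.

\subsection{}\label{zeromode}
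For a partition $\mu$, let $\cE_\mu(N)\subset\cF_{N,|\mu|}$ be the span of the $\Psi_P$ such that $P$ has $N$ up--steps and $\bp(P)=\mu$. Let $\cE_{\le\mu}(N)$ be the sum of the $\cE_\nu(N)$ with $|\nu|=|\mu|$ and $\nu\le\mu$. We claim that for $N\geq1$ and $f\in\cF_{N,|\mu|}$,
\begin{equation}\label{crit}
f\in\cE_{\le\mu}(N)\iff\bp\le\mu\text{ for every monomial }w^\bp\text{ of every }f_\bk .
\end{equation}
If $\bk$ is required to have length $N$, this holds because $\Psi_P$ has leading pair $\kappa(P)$. Allowing $\bk$ of any length does not change the condition. Indeed, if $k_a=0$ then $p_a=0$, and deleting all such entries leaves at most $N$ entries and does not decrease $\bp$.

\begin{lem}
For $N\ge1$ we have $x_0\cE_\mu(N-1)\subset\cE_\mu(N)$ and $\partial_0\cE_\mu(N)=\cE_\mu(N-1)$.
\end{lem}
\begin{proof}
This is clear if $\mu$ is empty, so let $|\mu|>0$; then $\cF_{0,|\mu|}=0$. For $\bk$ of length $r$, the description of $x_0$ and $\partial_0$ in Section~\ref{model} gives
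$$(x_0f)_\bk=\sum_ak_af_{\bk-e_a},\qquad(\partial_0f)_\bk=f_{(k_1,\dots,k_r,1)}\big|_{w_{r+1}=0}.$$
By \eqref{crit}, both operators respect the filtration by the spaces $\cE_{\le\mu}$. They are adjoint to each other and the spaces $\cE_\nu(N)$ are mutually orthogonal, so both respect the decomposition into the $\cE_\mu$. Finally, $\partial_0:\cE_\mu(N)\to\cE_\mu(N-1)$ is surjective because its adjoint $x_0$ is injective.
\end{proof}

\subsection{}\label{shift}
\begin{prop}
If $P\in\cP_{N,M}$, then $S\Psi_P\in\cE_{\bv(P)}(N)$.
\end{prop}
\begin{proof}
We may assume $N\ge1$. Among the pairs $(\bp,\bv)$ of length $N$ with $[\Psi_P]_{\bp,\bv}\ne0$, choose one with $\bv$ largest, and then with $\bp$ largest. It is maximal for $\succ$, so Proposition~\ref{triang} gives
$$\prod_{a=1}^N\frac{1-p_au}{1-v_au}=R_P(u).$$
Comparing poles, we see that every entry of $\bv(P)$ is an entry of $\bv$. The entries of $\bv(P)$ are distinct and both sequences have sum $M+N$, so $\bv$ has no other non--zero entries. Also $\bv$ is weakly decreasing, since $[\Psi_P]_{\bp,\bv}$ is unchanged when $\bp$ and $\bv$ are permuted simultaneously. Hence $\bv=\bv(P)$. Since $(Sf)_\bk=w^\bk f_\bk$, the criterion \eqref{crit} shows that
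\begin{equation}\label{incl}
S\Psi_P\in\cE_{\le\bv(P)}(N).
\end{equation}

For a partition $\mu$ of $M+N$, let $A_\mu$ be the span of the $S\Psi_{P'}$ with $P'\in\cP_{N,M}$ and $\bv(P')=\mu$, and let $B_\mu=\cE_\mu(N)\cap\ker\partial_0$. Lemma~\ref{zeromode} and Proposition~\ref{flip} give
$$\dim B_\mu=\dim\cE_\mu(N)-\dim\cE_\mu(N-1)=\dim A_\mu .$$
By \eqref{incl}, Lemma~\ref{zeromode} and $\partial_0S=0$, we have $\bigoplus_{\nu\le\mu}A_\nu\subset\bigoplus_{\nu\le\mu}B_\nu$. The dimensions agree, so this is an equality for every $\mu$. Both sums are orthogonal, the first because $S$ is an isometry. Therefore $A_\mu=B_\mu$.
\end{proof}

\subsection{}
We can now prove Theorem~\ref{thm2}. Fix $n\ge1$, and let $G$ and $K$ be the operators which multiply $\Psi_P$ by $\sum_av_a^n$ and $\sum_ap_a^n$ respectively. By Theorem~\ref{thm1} we have $G-K=Q_n$.

The vectors $x_0^jS\Psi_P$, where $j\in\bz_+$ and $P$ is a path, form a basis of $\cF$. By definition, $G^{(1)}$ multiplies such a vector by $\sum_av_a^n$. By Proposition~\ref{shift} and Lemma~\ref{zeromode}, $K$ does the same. Hence $K=G^{(1)}$, and for every $m\ge1$
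$$G=Q_n+G^{(1)}=Q_n+Q_n^{(1)}+\dots+Q_n^{(m-1)}+G^{(m)} .$$
Since $G1=0$, the last term vanishes on $\bc[x_0,\dots,x_{m-1}]$. As $m$ is arbitrary, $G=G_n$ and $K=G_n^{(1)}=K_n$. The statement about $H_{\min}$ follows from Lemma~\ref{lax}.\hfill\qed

\end{document}
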